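\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Steiner Tree with Delay -- Clairvoyance is not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The published super-constant lower bounds for clairvoyant network design with deadlines or delay encode set cover, using node weights or directed edges. They say nothing about the most basic problem of the area, Steiner tree in an undirected, edge-weighted graph. For this problem, and for online service with delay, the best known algorithms are $O(\log n)$-competitive on $n$ vertices, and the existence of a constant-competitive algorithm is a standing question.

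We prove a lower bound of $\Omega(\sqrt{\log n})$ for both problems. It applies to randomized, clairvoyant algorithms of unbounded computational power. It holds on series-parallel graphs with unit edge lengths, with deadlines as well as with identical linear delay functions. We also prove a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for $n$ points in the Euclidean plane.
\end{abstract}

\section{Introduction}

In Steiner tree with delay (STD), we are given an undirected graph with edge lengths and a root. Requests arrive on the vertices over time. At any moment, the algorithm may transmit a connected subgraph containing the root. It pays the total length of the subgraph, and all requests pending on its vertices are served. A transmission does not help requests that arrive later. Each request either has a deadline or accumulates delay cost while it waits. In the \emph{clairvoyant} model, which we study, the deadline or delay function is revealed when the request arrives.

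Online service with delay (OSD), introduced by Azar, Ganesh, Ge and Panigrahi \cite{AGGP}, has the same requests. They are served by a moving server, and the algorithm pays for the distance traveled. The two problems capture the decision of when to batch, as in the following examples.

\textbf{Aggregation in a network:} messages must reach a central node, and messages that are sent together share the cost of the links they use. When the network is a tree, this is the multilevel aggregation problem \cite{BBB}. STD also lets the algorithm choose the routes.

\textbf{Delivery:} a vehicle visits customers who place orders over time. Postponing an order may allow it to be combined with nearby orders into one short trip.

Both problems have deterministic $O(\log n)$-competitive algorithms, where $n$ is the number of vertices. These are due to Azar and Touitou \cite{AT20} for STD, and to Touitou \cite{T23} for OSD. They improve on earlier algorithms based on tree embeddings \cite{AGGP,AT19}.

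Lower bounds have been harder to find. Azar, Chiplunkar, Kutten and Touitou \cite{ACKT} showed that clairvoyant \emph{set cover} with delay has competitive ratio $\Omega(\sqrt{\log n})$, where $n$ counts the elements. Their bound was carried over to node-weighted and directed Steiner problems in \cite{AT20}, and was improved to $\Omega(\log n/\log\log n)$ in \cite{T21}. All these results rely on the ability of the problem to express set cover. For undirected graphs with edge lengths, only constant lower bounds have been published. Touitou \cite{T23} asks for a super-constant lower bound for OSD, noting that none is known even for deterministic algorithms. Disser and Thelen \cite{DT} call the existence of a constant-competitive algorithm the main open question about OSD, and prove a logarithmic lower bound for a restricted class of algorithms.

In this paper, we show that neither STD nor OSD has a constant-competitive algorithm. The bound of \cite{ACKT} for set cover holds for Steiner tree as well, already on graphs of treewidth two.

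\subsection{Our Results}

All our bounds hold for randomized, clairvoyant algorithms against an oblivious adversary. They make no computational assumption, and allow an additive constant in the definition of competitiveness. We prove:
\begin{enumerate}
\item A lower bound of $\Omega(\sqrt{\log n})$ for STD and OSD on series-parallel graphs with unit edge lengths (Theorem \ref{thm:graph}). For OSD, it holds even if the algorithm has $n^{1/4}$ servers and the optimum has one.
\item A lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for STD and OSD on the $\sqrt n\times\sqrt n$ grid of points in the Euclidean plane (Theorem \ref{thm:plane}).
\end{enumerate}
Each bound holds with deadlines. Each also holds when every request simply pays its waiting time, which we call \emph{identical linear delay}.

Steiner tree is a special case of edge-weighted Steiner forest and Steiner network, so the first bound applies to those problems too. Together with the upper bounds of \cite{AT20,T23}, this shows that the competitive ratio of all four problems is $(\log n)^{\Theta(1)}$.

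We do not determine the exponent, which lies between $1/2$ and $1$. Our constructions also need cycles, so they do not settle whether multilevel aggregation has a constant competitive ratio.

\subsection{Our Techniques}

We start from a dilemma that appears in the lower bound of \cite{ACKT}. A request with a distant deadline can be added to a current service for a small surcharge. If the algorithm pays the surcharge, the adversary may force the same purchase again, and the surcharge is wasted. Otherwise, the request may need a full service of its own later. In \cite{ACKT}, this dilemma is amplified by a recursion which confines an entire inner instance to a slightly more expensive family of sets. In a graph, the algorithm chooses its own routes, and we have no such way of confining it.

Instead, we run many dilemmas simultaneously and make \textbf{deadlines rarely matter}. Fix an integer $q$. The instance consists of steps, and has $q^2$ levels of requests. The requests of level $k$ are released again every $2^k$ steps. With probability $1-1/q$, the next release comes before their deadline, so serving them was pointless. With probability $1/q$, the deadline comes first.

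Measure costs per step, in units of the length of one tour through the graph. For one level, the surcharge is $1/q$ and a separate service costs $1$. The algorithm thus pays about $1/q$ for each level, whether it serves early or waits. The optimum pays the surcharge only when the deadline comes first, for an expected cost of $1/q^2$. It also pays for one tour per step, but \textbf{all levels share this tour}. Over $q^2$ levels, the algorithm pays $\Omega(q)$ per step, and the optimum pays $O(1)$.

We therefore need a space in which one short tour passes near requests of every level, while the requests of each single level are spread out. The diamond graphs of Imase and Waxman \cite{IW} have this property, and grow by a constant factor per level. This gives $\log n=O(q^2)$. In the plane, we use rows of points at geometrically decreasing scales, in the spirit of Alon and Azar \cite{AA}. Those papers study the classic online Steiner tree problem, and use the geometry to hide the optimal tree. Here the optimum's tours are fixed and known to the algorithm, and only the timing is hidden.

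The analysis needs no recursion. It charges the algorithm through disjoint balls and time intervals, much as the optimum is charged in \cite{T23}.

\subsection{Other Related Work}

On trees of depth $D$, multilevel aggregation has $O(D)$-competitive algorithms for deadlines \cite{BFNT} and for delay \cite{ACKPZ}. OSD on equidistant points of a line is studied in \cite{BKS}, and the version with several servers and deadlines in \cite{GKP}. If each batch pays only the longest waiting time among its requests, rather than the sum, then online service is constant-competitive on every metric \cite{LRLT}. Our bound for identical linear delay separates the two objectives.

For non-clairvoyant algorithms, lower bounds of $\Omega(\sqrt n)$ are known for service and network design problems, and are nearly tight \cite{AGGP,T23b}. Set cover is an exception, since it has a polylogarithmic non-clairvoyant algorithm \cite{ACKT}.

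\subsection*{Paper Organization}

Section \ref{sec:prelim} defines the problems and proves a packing lemma. Section \ref{sec:layered} proves a lower bound for every space with four geometric properties. Sections \ref{sec:graph} and \ref{sec:plane} verify these properties for series-parallel graphs and for the plane.

\section{Preliminaries}\label{sec:prelim}

A \emph{space} is one of the following two objects, with a vertex $o$ designated as the root.
\begin{itemize}
\item A connected graph with unit edge lengths. We view each edge as a unit segment, and use shortest-path distances.
\item A square grid of integer points in the Euclidean plane. Any two of these vertices are joined by an edge, which is the straight segment between them.
\end{itemize}
In both cases, $n$ is the number of vertices, and distinct vertices are at distance at least $1$.

In STD, a transmission is a connected set of edges containing the root. In OSD, servers move instantaneously along edges. The optimum has one server, which starts at the root. The algorithm has $h\ge1$ servers, where $h=1$ is the standard problem. For STD we always set $h=1$. A closed walk from the root is a valid action in both problems, and costs at most its length.

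With deadlines, the cost of a solution is the total length that it transmits or travels. With delay, we add the delay costs of all requests. A randomized algorithm is $c$-competitive on a space if, for some constant $\beta$, it satisfies $\E[\ALG]\le c\cdot\OPT+\beta$ on every input. The constant $\beta$ may depend on the space.

The \emph{trace} of the algorithm in a time interval $I$ is defined as follows. In STD, it is the union of the root and all transmissions made during $I$. In OSD, it is the set of points occupied or traversed by the servers during $I$. In both problems, the trace is a union of at most $h$ connected pieces, and it contains the vertex of every request served during $I$.

For a region $U$, let $\ALG(I,U)$ be the total length inside $U$ of the transmissions or moves made during $I$. If any two pairs in a collection of pairs $(I,U)$ are disjoint in time or in space, then their values $\ALG(I,U)$ sum to at most $\ALG$.

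\begin{lem}\label{lem:packing}
Let $Y$ be a set of vertices on the trace of $I$, with pairwise distances at least $r$. Let $U$ be the union of the open balls of radius $r/2$ around them. Then $\ALG(I,U)\ge(|Y|-h)\,r/2$.
\end{lem}

\begin{proof}
Assign each vertex of $Y$ to a connected piece of the trace that contains it. At most $h$ vertices are alone in their piece. For any other $y\in Y$, the trace contains a simple path from $y$ to another vertex of $Y$. This path leaves the ball around $y$, so it has length at least $r/2$ inside that ball. The balls are disjoint, and the algorithm pays at least once for every part of the trace.
\end{proof}

\section{The Lower Bound for Layered Spaces}\label{sec:layered}

The following definition lists what we need from the geometry.

\begin{defn}\label{def:layered}
Let $q\ge2$ be an integer, and let $L=q^2$. A space is \emph{$q$-layered} if there are a number $\Lambda$, closed walks $W_0,\dots,W_{2^L-1}$ from the root, called \emph{tours}, and for each \emph{level} $k\in\{1,\dots,L\}$ a positive integer $s_k$ and a family of $N_k$ \emph{sites}, with the following properties.
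\begin{enumerate}
\item[(P1)] A site of level $k$ is a sequence of $s_k$ distinct vertices, in which consecutive vertices are at distance $1$. No vertex belongs to two sites, of the same level or of different levels.
\item[(P2)] Vertices in different sites of level $k$ are at distance at least $qs_k$.
\item[(P3)] We have $N_k\ge4^k/2$ and $N_k\cdot qs_k=2^k\Lambda$.
\item[(P4)] Each tour has length at most $12\Lambda$. Each site of level $k$ has an \emph{address} $a\in\{0,\dots,2^k-1\}$. Every tour $W_i$ with $i\equiv a\pmod{2^k}$ visits a vertex within distance $2s_k$ of the first vertex of the site.
\end{enumerate}
\end{defn}

Thus, reaching all sites of level $k$ costs about as much as $2^k$ tours. Adding them to $2^k$ consecutive tours costs only about a $1/q$ fraction of that amount.

This section proves the following theorem.

\begin{thm}\label{thm:layered}
On a $q$-layered space, every randomized algorithm for STD or OSD has competitive ratio at least $q/704$, with deadlines and with identical linear delay. For OSD, this holds for any number of servers $h\le2^{L-3}$.
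\end{thm}

We treat deadlines first. Subsection \ref{subsec:linear} adapts the argument to linear delay.

\subsubsection*{Steps and blocks}

Let $T\ge2^{L+1}$ be a multiple of $2^L$. The instance has \emph{steps} $1,\dots,T$. The \emph{rank} $\kappa(t)$ of step $t$ is the largest $k\in\{0,\dots,L\}$ such that $2^k$ divides $t$. For each level $k$, we partition the steps into \emph{$k$-blocks} of $2^k$ consecutive steps. Step $t$ ends a $k$-block if and only if $\kappa(t)\ge k$.

Let $Z_1,\dots,Z_{T-1}$ be independent random bits with $\Pr[Z_t=1]=1/q$, and let $Z_T=1$. Set $j_t=Z_t\cdot\kappa(t)$. We call a block \emph{due} if its last step $t$ has $Z_t=1$. Observe that $j_t\ge k$ if and only if step $t$ ends a due $k$-block.

\subsubsection*{Requests}

Let $s=\max_k s_k$ and $B=8qsnT^2$. For a time $\sigma$, let $\operatorname{next}_k(\sigma)$ be the smallest multiple of $B^k$ that is strictly greater than $\sigma$. Step $t$ starts at an integer time $\sigma_t$, and lasts one time unit.

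\medskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
Set $\sigma_1=0$. For $t=1,\dots,T$:
\begin{enumerate}
\item For every level $k$ such that $t$ is the first step of a $k$-block, release at time $\sigma_t$ one request on each vertex of each site of level $k$. These requests have deadline $\operatorname{next}_k(\sigma_t)-\frac12$.
\item Set $\sigma_{t+1}=\operatorname{next}_{j_t}(\sigma_t)$.
\end{enumerate}
\end{minipage}}
\medskip

The interval $P_t=[\sigma_t+1,\sigma_{t+1})$ is the \emph{pause} after step $t$. It is empty if $j_t=0$. Everything revealed before time $\sigma_t+1$, including the deadlines, is determined by $Z_1,\dots,Z_{t-1}$.

The next lemma says that a deadline of level $k$ is reached right after the next due $k$-block.

\begin{lem}\label{lem:timing}
Consider a request of level $k$ released at step $t$. Let $u\ge t$ be the first step with $j_u\ge k$. Then $\sigma_u-\sigma_t\le TB^{k-1}$, the deadline of the request lies in $P_u$, and $P_u$ has length at least $B^k/4$.
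\end{lem}

\begin{proof}
The step $u$ exists because $j_T=L$. Let $t_0\le t$ be the latest step such that $t_0=1$ or $j_{t_0-1}\ge k$. Then $\sigma_{t_0}$ is a multiple of $B^k$.

Every step $v$ with $t_0\le v<u$ has $j_v<k$, and so $\sigma_{v+1}-\sigma_v\le B^{k-1}$. Since $B\ge2T$, this gives
\[
\sigma_{t_0}\le\sigma_t\le\sigma_u\le\sigma_{t_0}+TB^{k-1}\le\sigma_{t_0}+B^k/2.
\]
The first claim follows, and the deadline is $\sigma_{t_0}+B^k-\frac12$.

The time $\sigma_{u+1}$ is a multiple of $B^k$ greater than $\sigma_{t_0}$. Hence $P_u$ contains the interval $[\sigma_{t_0}+B^k/2+1,\ \sigma_{t_0}+B^k)$. As $B\ge4$, this interval contains the deadline and has length at least $B^k/4$.
\end{proof}

\subsection{Analysis of the Lower Bound}

We begin with the optimum, which knows which blocks are due.

\begin{lem}\label{lem:opt}
With deadlines, $\E[\OPT]\le21\,T\Lambda$.
\end{lem}

\begin{proof}
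For each step $t$, the offline solution follows the tour $W_{t\bmod2^L}$ at time $\sigma_t+\frac12$, with the following detours. Suppose that the $k$-block containing $t$ is due. Then the solution visits every site of level $k$ whose address is congruent to $t$ modulo $2^k$. It leaves the tour, walks to the first vertex of the site and along the site, and returns the same way. By (P1) and (P4), this detour has length at most $6s_k$.

A $k$-block contains every residue modulo $2^k$ exactly once. So in each due $k$-block, the solution makes exactly one detour to each site of level $k$.

To check feasibility, take a request of level $k$ released at step $t$, and let $u$ be as in Lemma \ref{lem:timing}. Step $t$ starts a $k$-block, and step $u\ge t$ ends a due $k$-block. That due block is therefore contained in $\{t,\dots,u\}$. The request is served by time $\sigma_u+\frac12$, which precedes its deadline.

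The tours cost at most $12T\Lambda$. The expected number of due $k$-blocks is at most $T/(q2^k)+1$. By (P3), the detours of one such block cost at most $6s_kN_k=6\cdot2^k\Lambda/q$. The expected cost of all detours is thus at most
\[
\sum_{k=1}^{L}\left(\frac{T}{q2^k}+1\right)\frac{6\cdot2^k\Lambda}{q}
\le\frac{6L}{q^2}\,T\Lambda+\frac{6\cdot2^{L+1}}{q}\,\Lambda
\le9\,T\Lambda,
\]
where we used $L=q^2$, $2^{L+1}\le T$ and $q\ge2$.
\end{proof}

Next, we bound the cost of the algorithm.

\begin{lem}\label{lem:alg}
With deadlines, every deterministic online algorithm with $h\le2^{L-3}$ satisfies $\E[\ALG]\ge qT\Lambda/32$.
\end{lem}

\begin{proof}
For each level $k$, let $U_k$ be the union of the open balls of radius $\frac12$ around the vertices of the sites of level $k$. By (P1), the regions $U_1,\dots,U_L$ are disjoint.

Consider a step $t<T$ of rank $k=\kappa(t)\ge1$. The $k$-block that ends at $t$ occupies the time interval
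\[
I_t=[\sigma_{t-2^k+1},\ \sigma_t+1).
\]
We associate two costs with $t$. The \emph{early cost} is $A_t=\ALG(I_t,U_k)$. The \emph{late cost} $R_t$ is the entire cost incurred by the algorithm during the pause $P_t$.

Steps of equal rank have disjoint intervals $I_t$, and steps of different ranks use disjoint regions. Hence the early costs sum to at most $\ALG$. The pauses are disjoint, so the same is true of the late costs. Therefore
\begin{equation}\label{eq:sum}
2\ALG\ge\sum_{t<T:\ \kappa(t)\ge1}(A_t+R_t).
\end{equation}

Fix such a step $t$, of rank $k$. Let $X_t$ be the number of sites of level $k$ whose vertices all lie on the trace of $I_t$. These sites contain $s_kX_t$ distinct vertices. Lemma \ref{lem:packing}, with $r=1$, gives
\begin{equation}\label{eq:early}
A_t\ge\tfrac12\,(s_kX_t-h).
\end{equation}

From each of the other $N_k-X_t$ sites of level $k$, choose a vertex that is not on the trace of $I_t$. The request released on this vertex at the start of $I_t$ is still pending when $I_t$ ends.

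Suppose that $Z_t=1$. Then $j_t=k$, while all earlier steps of the block have rank less than $k$. By Lemma \ref{lem:timing}, the deadlines of the chosen requests lie in $P_t$, so all the chosen vertices are on the trace of $P_t$. By (P2), we can apply Lemma \ref{lem:packing} to them with $r=qs_k$. If $Z_t=0$, we simply use $R_t\ge0$. In both cases,
\begin{equation}\label{eq:late}
R_t\ge Z_t\cdot\tfrac12\,qs_k\,(N_k-X_t-h).
\end{equation}

The algorithm is online, so $X_t$ is determined by $Z_1,\dots,Z_{t-1}$. It is therefore independent of $Z_t$, whose expectation is $1/q$. When we add \eqref{eq:early} and \eqref{eq:late} and take expectations, the terms involving $X_t$ cancel:
\[
\E[A_t+R_t]\ge\tfrac12\bigl(s_k\E[X_t]-h\bigr)+\tfrac12\,s_k\bigl(N_k-\E[X_t]-h\bigr)\ge\tfrac12\,s_k\,(N_k-2h).
\]
If $k>L/2$, then (P3) gives $N_k\ge2^L/2\ge4h$, and hence
\[
\E[A_t+R_t]\ge\frac{s_kN_k}{4}=\frac{2^k\Lambda}{4q}.
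\]

For $k<L$, exactly $T/2^{k+1}$ steps $t<T$ have rank $k$. For $k=L$, their number is $T/2^L-1\ge T/2^{L+1}$. Each level $k>L/2$ thus contributes at least $T\Lambda/(8q)$ to the expectation of the right-hand side of \eqref{eq:sum}. There are at least $L/2=q^2/2$ such levels, so $2\,\E[\ALG]\ge qT\Lambda/16$.
\end{proof}

\subsection{From Deadlines to Identical Linear Delay}\label{subsec:linear}

We keep the same release times and remove the deadlines. For now, let a request of level $k$ accumulate delay at the constant rate
\[
\lambda_k=\frac{4qs}{B^k}.
\]

\begin{lem}\label{lem:linear}
With these delay rates, $\E[\OPT]\le22\,T\Lambda$, and every deterministic online algorithm with $h\le2^{L-3}$ satisfies $\E[\ALG]\ge qT\Lambda/32$.
\end{lem}

\begin{proof}
Use the offline solution of Lemma \ref{lem:opt}. By Lemma \ref{lem:timing}, a request of level $k$ waits at most $TB^{k-1}+\frac12\le2TB^{k-1}$ time units. Its delay cost is at most $8qsT/B$. There are at most $nT$ requests, so by the choice of $B$ the total delay cost is at most $1$. This is at most $T\Lambda$, since (P3) implies $\Lambda\ge1$.

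For the algorithm, we follow the proof of Lemma \ref{lem:alg}, with $R_t$ now including the delay accumulated during $P_t$. That proof uses deadlines only to obtain \eqref{eq:late}, so it suffices to prove this inequality again.

Suppose that $Z_t=1$, and consider the $N_k-X_t$ chosen vertices. Let $y$ of them lie on the trace of $P_t$. The requests on the others are pending throughout the pause, whose length is at least $B^k/4$. Each of them accumulates delay at least $\lambda_kB^k/4\ge qs_k$ during the pause. Together with Lemma \ref{lem:packing}, this gives
\[
R_t\ge\tfrac12\,qs_k\,(y-h)+qs_k\,(N_k-X_t-y)\ge\tfrac12\,qs_k\,(N_k-X_t-h).\qedhere
\]
\end{proof}

To make the rates identical, note that $\lambda_k=B^{L-k}\lambda_L$. Replace each request of level $k$ by $B^{L-k}$ copies of rate $\lambda_L$. The offline solution serves all copies together. All copies on a vertex that the algorithm has not reached remain pending. Both bounds of Lemma \ref{lem:linear} therefore still hold. Finally, multiply all times by $\lambda_L$, which makes the common rate $1$.

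\begin{proof}[Proof of Theorem \ref{thm:layered}]
Consider a randomized $c$-competitive algorithm with additive constant $\beta$, in either model. Our random instance does not depend on the algorithm's random choices. We apply Lemma \ref{lem:alg} or Lemma \ref{lem:linear} to each outcome of those choices and average. With the corresponding bound on the optimum, we get
\[
\frac{qT\Lambda}{32}\le\E[\ALG]\le c\cdot\E[\OPT]+\beta\le22\,c\,T\Lambda+\beta.
\]
The space is fixed and $T$ can be arbitrarily large. Hence $c\ge q/704$.
\end{proof}

\section{Series-Parallel Graphs}\label{sec:graph}

In this section, we prove our main result. We use the term series-parallel for graphs of treewidth at most two. In particular, these graphs are planar.

\begin{thm}\label{thm:graph}
For every sufficiently large $n$, there is a series-parallel graph with $n$ vertices and unit edge lengths on which every randomized algorithm for STD or OSD has competitive ratio $\Omega(\sqrt{\log n})$. This holds with deadlines and with identical linear delay. For OSD, it holds even if the algorithm has up to $n^{1/4}$ servers.
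\end{thm}

Fix $q\ge2$, and set $L=q^2$, $\Lambda=q2^L$ and $s_k=2^{L-k+1}$.

\subsubsection*{The graph}

Let $G_0$ be a single edge of length $\Lambda$, joining the root $o$ to a vertex $o'$. This edge is labeled by the empty string. To obtain $G_k$ from $G_{k-1}$, replace each edge by two parallel paths between its endpoints. Each path consists of two edges, of half the length of the replaced edge. If the replaced edge has label $b$, then the edges and the middle vertex of one path get label $b0$, and those of the other path get label $b1$. We call the new middle vertices the \emph{vertices of level $k$}.

These are the diamond graphs of \cite{IW}. The graph $G_k$ has $4^k$ edges, each of length $q2^{L-k}$, and $2\cdot4^{k-1}$ vertices of level $k$.

The final graph $G$ is obtained from $G_L$ in two steps. First, subdivide every edge into $q$ unit edges. Second, attach to every vertex $v$ of level $k$ a new pendant path of $s_k-1$ unit edges. The $s_k$ vertices of this path, starting with $v$, form a site of level $k$.

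\begin{lem}\label{lem:graph}
The graph $G$ is series-parallel and $q$-layered, and has at most $2^{3q^2}$ vertices.
\end{lem}

\begin{proof}
The graph $G_L$ is built from an edge by series and parallel compositions. Subdividing edges and attaching pendant paths keeps the treewidth at most two. Property (P1) holds by construction.

For (P2), note that none of the construction steps changes the distance between existing vertices. In $G_k$, no two vertices of level $k$ are adjacent. Their distance is therefore at least $2\cdot q2^{L-k}=qs_k$. A path between two different sites of level $k$ passes through the first vertices of both, so (P2) follows.

For (P3), we have $N_k=4^k/2$ and $N_k\cdot qs_k=q2^{L+k}=2^k\Lambda$.

For (P4), induction on $k$ shows that for every $b\in\{0,1\}^k$, the edges of $G_k$ with label $b$ form a path from $o$ to $o'$ of length $\Lambda$. It also shows that this path contains every vertex whose label is a prefix of $b$.

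Given $b\in\{0,1\}^L$, let $i=\sum_{j=1}^Lb_j2^{j-1}$. The tour $W_i$ follows the subdivided path of label $b$ from $o$ to $o'$ and back, so its length is $2\Lambda$. A site whose first vertex has label $b_1\cdots b_k$ gets the address $\sum_{j=1}^kb_j2^{j-1}$. If $i$ is congruent to this address modulo $2^k$, then $b_1\cdots b_k$ is a prefix of the label of the tour. Hence $W_i$ passes through the first vertex of the site.

Finally, $G$ is connected and has at most $q4^L+\sum_kN_ks_k\le(q+2)4^L$ edges. So it has at most $(q+3)4^L\le2^{3q^2}$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $q$ be the largest integer with $2^{3q^2}\le n$, so that $q=\Omega(\sqrt{\log n})$. Take the graph of Lemma \ref{lem:graph}, and attach leaves to its root until it has $n$ vertices. It remains series-parallel and $q$-layered. For large $n$, we have $n^{1/4}<2^{3(q+1)^2/4}\le2^{q^2-3}$. The result follows from Theorem \ref{thm:layered}.
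\end{proof}

\section{The Euclidean Plane}\label{sec:plane}

In the plane, we use straight tours that pass close to the sites. To keep the detours short, the scale shrinks by a factor of $2q$ from one level to the next, rather than by a factor of $2$.

\begin{thm}\label{thm:plane}
On the $m\times m$ grid of points in the Euclidean plane, with $n=m^2$ and the root at a corner, every randomized algorithm for STD or OSD has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$. This holds with deadlines and with identical linear delay.
\end{thm}

Fix $q\ge2$, and set $L=q^2$ and $Q=2q$. Let $s_k=Q^{L-k}$ for $0\le k\le L$, and let $\Lambda=s_0/2$. The root is the origin.

\subsubsection*{Sites and tours}

For a string $b\in\{0,1\}^k$, define the height
\[
y_b=\sum_{j=1}^{k}b_j\,s_{j-1}.
\]
For each level $k$, each $b\in\{0,1\}^k$ and each integer $0\le\ell<Q^{k-1}$, there is a site of level $k$. It consists of the points
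\[
(s_k+\ell s_{k-1},\ y_b+z),\qquad z=0,\dots,s_k-1,
\]
and its address is $\sum_{j=1}^kb_j2^{j-1}$. Thus, the sites of level $k$ are short vertical runs of points, standing on $2^k$ horizontal rows.

For $b\in\{0,1\}^L$ and $i=\sum_{j=1}^Lb_j2^{j-1}$, the tour $W_i$ goes up from the origin to $(0,y_b)$, then right to $(s_0,y_b)$, and returns the same way. It moves in unit steps.

\begin{lem}\label{lem:plane}
With these sites and tours, every square grid that contains $\{0,\dots,2s_0\}^2$ is $q$-layered.
\end{lem}

\begin{proof}
We have $s_k+s_{k+1}+\dots+s_L<2s_k$ for every $k$. In particular, all sites and tours lie in $[0,s_0]\times[0,2s_0]$.

We start with (P2). Take two different sites of level $k$. If they have different values of $\ell$, their horizontal distance is at least $s_{k-1}=2qs_k$. Otherwise, they have different strings $b$. The base-$Q$ digits of $y_b/s_{k-1}$ are $b_1,\dots,b_k$, so the two heights are distinct multiples of $s_{k-1}$. The vertical gap between the sites is then at least $s_{k-1}-s_k\ge qs_k$.

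For (P1), it remains to show that sites of different levels are disjoint. The first coordinate of a site of level $k$ is $s_k(1+\ell Q)$. The largest power of $Q$ that divides it is $s_k$, so this coordinate determines the level.

For (P3), we have $N_k=2^kQ^{k-1}\ge4^k/2$ and $N_k\cdot qs_k=2^kqQ^{L-1}=2^k\Lambda$.

For (P4), a tour has length $2(y_b+s_0)\le6s_0=12\Lambda$. Consider a site of level $k$ with string $b'$ and first point $(x,y_{b'})$. If $i$ is congruent to its address modulo $2^k$, then $b'$ is a prefix of the string $b$ of $W_i$. The tour visits $(x,y_b)$, and
\[
0\le y_b-y_{b'}=\sum_{j>k}b_j\,s_{j-1}<2s_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For large $m$, let $q$ be the largest integer with $3(2q)^{q^2}\le m$. Then $q=\Omega(\sqrt{\log n/\log\log n})$. The grid $\{0,\dots,m-1\}^2$ contains $\{0,\dots,2s_0\}^2$, so it is $q$-layered by Lemma \ref{lem:plane}. Theorem \ref{thm:layered}, with $h=1$, completes the proof.
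\end{proof}

\end{document}
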